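# Optimal quantum locally recoverable codes at every rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest distance of a CSS quantum $(r,\delta)$-locally recoverable code for all $r\ge\delta\ge2$, every length divisible by $r+\delta-1$, and every positive dimension. The upper bound allows impure codes and overlapping recovering sets. The codes attaining it are explicit, and we compute all their minimum localities. For general $\mathbb F_q$-linear stabilizer codes we determine the asymptotic rate–distance tradeoff to first order in $(\delta-1)/(r+\delta-1)$. It has two regimes. At small rates, non-CSS codes with overlapping recovering sets beat every CSS code and every code with disjoint recovering sets.

## 1. Introduction

Throughout, $x^+=\max\{x,0\}$ and
$$\Delta=\delta-1,\qquad N=r+\Delta,\qquad s=r-\Delta,\qquad \varepsilon=\Delta/N .$$
A set $J$ of at least $\delta$ coordinates of an $[[n,\kappa,d]]_q$ code is a *recovering set* if the erasure of any $\Delta$ of its qudits can be undone by a channel acting only on $J$. The code is an *$(r,\delta)$-qLRC* if recovering sets of size at most $N$ cover $[n]$ [GG, GHMM1]. It has *disjoint recovering sets* if $[n]$ can be partitioned into recovering sets of size $N$.

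We assume $\kappa\ge1$, which forces $r\ge\delta$ [MS], that is, $s\ge1$. Stabilizer and CSS codes are $\mathbb F_q$-linear, with qudits of dimension $q$.

### Previous results

For codes with $m=n/N$ disjoint recovering sets, Golowich and Guruswami [GG] (for $\delta=2$) and Guruswami, Kshirsagar and Trivedi [GKT] proved
$$\kappa\le sm-2\Big(d-1-\Delta\Big\lceil\frac{d-1}{r}\Big\rceil\Big).\tag{1}$$

Weaker bounds are known for impure codes with arbitrary recovering sets. For $\delta=2$ and rate $R$, the general bound of [GG] is asymptotically
$$\frac dn\le\frac{1-R}2-\frac{1+3R}{4}\,\varepsilon+O(\varepsilon^2).\tag{2}$$
Ma and Shi [MS] extended that bound to all $\delta$. They also showed that for $r=\delta$ a stabilizer qLRC essentially has disjoint recovering sets. Further bounds hold for CSS codes with $\delta=2$ [LCEL] and for pure codes [GHMM1, MS], but impure codes can exceed the pure bounds [GHMM2].

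The explicit codes of [GG] come within $O(r^{-1/2})$ of (2), and their random codes come within $O(1/r)$. Closing the gap to the Singleton-like bounds is an open question of [GG].

Li, Li, Luo and Ling [LLLL], extending [GHMM2, MS], constructed four families of impure codes that are *GKT-optimal*, meaning that (1) fails when $d$ is replaced by $d+1$.

- Three of the families have $r=\delta$.
- The fourth has $r>\delta$ and $d=ur$, where $u\ge2$ and $u(r-\delta)\le\delta$. Thus $r\le3\delta/2$, and the distance is bounded independently of $n$.

They also determined the minimum localities of these codes, except for one range in the fourth family. Zhou and Cao [ZC] give further impure families.

### New results

For $1\le\kappa\le sm$ put
$$t=\Big\lfloor\frac{sm-\kappa}2\Big\rfloor,\qquad d^*=t+1+\Delta\Big\lceil\frac{t+1}{s}\Big\rceil .$$

**Theorem 1.** Let $S_X,S_Z$ be the stabilizer spaces of an $[[n,\kappa,d]]_q$ CSS $(r,\delta)$-qLRC with arbitrary recovering sets. Then
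$$\min\{\dim S_X,\dim S_Z\}\ \ge\ d-1+\Delta\left(\left\lceil\frac{\kappa+d-1+\Delta(\lceil\kappa/s\rceil-1)}{r}\right\rceil-1\right).\tag{3}$$
If $n=mN$, then $\kappa\le sm$, the bound (1) holds, and $d\le d^*$.

**Theorem 2.** Let $r\ge\delta\ge2$, $m\ge1$ and $1\le\kappa\le sm$. Let $q=q_0^s$, where $q_0\ge\max\{m+1,N\}$ is a prime power. There is an explicit $[[mN,\kappa,d^*]]_q$ CSS $(r,\delta)$-qLRC with disjoint recovering sets. It is GKT-optimal, and it is impure if $t\ge s$.

Among $(r,\delta)$-qLRCs of this length and dimension, over any alphabet, no CSS code and no code with disjoint recovering sets has larger distance.

Theorem 5 gives the minimum locality of these codes for every number of erasures.

Let $\Theta(R)$ be the supremum of $\lim d/n$ over sequences of stabilizer $(r,\delta)$-qLRCs, over arbitrary finite fields, with $n\to\infty$ and $\kappa/n\to R$. By Theorems 1 and 2, the corresponding quantity for CSS codes is exactly
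$$\frac r2\Big(\frac1N-\frac Rs\Big)=\frac{1-R}2-\frac{1+R}2\,\varepsilon+O(\varepsilon^2)\qquad(0\le R\le1-2\varepsilon).\tag{4}$$

**Theorem 3.** If $\varepsilon$ is smaller than an absolute constant and $0\le R\le1-2\varepsilon$, then
$$\Theta(R)=\max\Big\{\frac{1-R}2-\frac{1+R}2\,\varepsilon,\ \ \frac12-R-\frac\varepsilon4\Big\}+O(\varepsilon^{4/3}),$$
with an absolute implied constant. For $R\le\varepsilon$, the second expression is attained, up to the error term, over every fixed field with $q\ge\max\{2N,2^{1/\varepsilon^2}\}$ and with lengths divisible by $N$.

For $R\le\varepsilon/4$ the second expression exceeds the first by at least $\varepsilon/8$. Hence, for every $\delta$ and all large $r$, there are asymptotically good stabilizer qLRCs that violate (1) by an amount linear in $n$. So the disjointness hypothesis in (1) can be removed for CSS codes, but not for stabilizer codes. Moreover, the first-order term of (2) is sharp at $R=0$, while at each fixed $0<R<1$ it is not sharp for stabilizer codes.

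**Limitations.** For $r>\delta$ our fields are larger than those of [LLLL]. The non-CSS codes in Theorem 3 are obtained probabilistically. The upper bounds in Theorems 1 and 3 are not claimed for codes that are not $\mathbb F_q$-linear, such as folded codes.

## 2. Preliminaries

For a space $C$ of vectors and $E\subseteq[n]$, let $C(E)$ be the subspace of vectors supported in $E$, and let $C|_E$ be the projection of $C$ to $E$.

A stabilizer code is given by a symplectically self-orthogonal space $S\subseteq(\mathbb F_q^2)^n$ of dimension $n-\kappa$. A *logical* is an element of $S^\perp\setminus S$. A set is correctable if and only if it supports no logical, and $d$ is the least weight of a logical.

We use the criterion of [GHMM1]. Erasures on $I\subseteq J$ can be recovered within $J$ if and only if

> **(L)** every vector supported in $I$ and orthogonal to $S(J)$ lies in $S$.

This condition passes to subsets of $I$.

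A CSS code has $S=S_X\oplus S_Z$, where $S_X,S_Z\subseteq\mathbb F_q^n$ are orthogonal. For $P\in\{X,Z\}$, let $\bar P$ be the other letter. A *$P$-logical* is an element of $S_{\bar P}^\perp\setminus S_P$. Condition (L) says that, for both $P$, every vector supported in $I$ and orthogonal to $S_P(J)$ lies in $S_{\bar P}$.

## 3. Proof of Theorem 1

Put $D=d-1$ and
$$\sigma_P(E)=\dim S_P(E),\qquad \rho_P(E)=\dim S_P|_E=\dim S_P-\sigma_P(E^c).$$
The dimension of $S_{\bar P}^\perp(E)/S_P(E)$ is
$$f_P(E)=|E|-\rho_{\bar P}(E)-\sigma_P(E),\qquad\text{and so}\qquad f_P(E)+f_{\bar P}(E^c)=\kappa.\tag{5}$$

**Lemma 4.** Suppose that $U^c$ supports a $\bar P$-logical. Then

(a) $\rho_P(U^c)\ge D$;

(b) there is $U'\supseteq U$ with $|U'|\le|U|+N$ and $\sigma_P(U')\ge\sigma_P(U)+\Delta$.

*Proof.* Among the $\bar P$-logicals supported in $U^c$, choose $c$ of least weight, and let $T$ be its support. Then $S_{\bar P}(T)=0$, since otherwise we could subtract a stabilizer from $c$ and cancel a coordinate.

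(a) Take $A\subseteq T$ with $|A|=D$. Then $f_{\bar P}(A)=\sigma_{\bar P}(A)=0$, so $\rho_P(A)=D$ by (5).

(b) Let $J$ be a recovering set of size at most $N$ that meets $T$. The restriction of $c$ to $J$, extended by zero, is nonzero and orthogonal to $S_P(J)$. If $|J\cap T|\le\Delta$, then (L) puts it in $S_{\bar P}(T)=0$, which is impossible.

So we can choose $I\subseteq J\cap T$ with $|I|=\Delta$. By (L) and $S_{\bar P}(I)=0$, the space $S_P(J)$ projects onto $\mathbb F_q^I$. Since $I\cap U=\varnothing$, the set $U'=U\cup J$ works. ∎

The classical argument of Gopalan et al. [GHSY] grows a set by adding recovering sets. We do this while Lemma 4 applies. When it stops applying, we pass to the complement and exchange $X$ and $Z$. If (3) fails, a potential function shows that this process can neither stop nor continue forever.

**Proof of (3).** Let
$$h=\lceil\kappa/s\rceil-1,\qquad j_0=\lceil(\kappa+D+h\Delta)/r\rceil-1 .$$
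Then $j_0\ge0$, $hs<\kappa$ and $j_0r<\kappa+D+h\Delta$.

For a triple $(P,U,j)$, with $U\subseteq[n]$ and an integer $j\ge0$, put
$$u=\rho_P(U^c)-D,\qquad v=|U|-\sigma_P(U)-D-\kappa .$$
Call the triple *admissible* if
$$u<j\Delta\qquad\text{and}\qquad v<h\Delta-jr .$$
Suppose that (3) fails, so $\dim S_P<D+j_0\Delta$ for some $P$. Then $(P,\varnothing,j_0)$ is admissible.

The integer $\Phi=u+v+js$ is bounded below. Choose an admissible triple $(P,U,j)$ with least $\Phi$ and, subject to that, least $j$.

*Case 1: $U^c$ supports a $\bar P$-logical.* By Lemma 4(a), $u\ge0$, so $j\ge1$. Take $U'$ from Lemma 4(b). The triple $(P,U',j-1)$ has
$$u'\le u-\Delta,\qquad v'\le v+N-\Delta=v+r.$$
It is admissible, and $\Phi'\le\Phi$ because $r-\Delta=s$. This contradicts our choice.

*Case 2: $U^c$ supports no $\bar P$-logical.* By (5), $f_{\bar P}(U^c)=0$ and $f_P(U)=\kappa$. Consider the triple $(\bar P,U^c,h-j)$. By (5) again,
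$$u'=\rho_{\bar P}(U)-D=v,\qquad v'=|U^c|-\sigma_{\bar P}(U^c)-D-\kappa=u-\kappa .$$
Since $U$ supports a $P$-logical, Lemma 4(a) gives $u'\ge0$. Therefore
$$0\le u'<h\Delta-jr\le(h-j)\Delta,$$
and in particular $h-j\ge1$. Also
$$v'<j\Delta-hs\le jr-hs=h\Delta-(h-j)r .$$
So the new triple is admissible. Its potential satisfies
$$\Phi'=u+v-\kappa+(h-j)s<u+v-js\le\Phi,$$
a contradiction. This proves (3).

**Consequences for $n=mN$.** Let $0\le D'\le D$ be an integer. Put $c=\lceil D'/r\rceil$ and $\tau=D'-c\Delta$, so that $\tau\le cs$. We claim that
$$\kappa\le sm-2\tau.\tag{6}$$
Suppose not. Then $\kappa>(m-2c)s$, so $h\ge m-2c$, and
$$\kappa+D+h\Delta>sm-\tau+(m-c)\Delta\ge(m-c)r .$$
Thus $j_0\ge m-c$. By (3), both stabilizer spaces have dimension at least $D'+(m-c)\Delta=\tau+m\Delta$. Hence $\kappa\le n-2\tau-2m\Delta=sm-2\tau$, a contradiction.

Taking $D'=0$ in (6) gives $\kappa\le sm$, and taking $D'=D$ gives (1). Finally,
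$$\lceil d^*/r\rceil=\lceil(t+1)/s\rceil\qquad\text{and}\qquad sm-2(t+1)<\kappa.\tag{7}$$
If $d>d^*$, then $D'=d^*$ gives $\tau=t+1$, and (6) contradicts (7). ∎

**Remark.** The resulting bounds on $n,\kappa,d$ also hold for codes from the Hermitian construction. If $S\subseteq\mathbb F_{q^2}^n$ is Hermitian self-orthogonal, then $S$ and its conjugate define a CSS code over $\mathbb F_{q^2}$ with the same $n,\kappa,d$ and the same recovering sets.

## 4. Explicit optimal codes

We concatenate sum-rank codes with local MDS codes, as Martínez-Peñas and Kschischang [MK] did for classical maximally recoverable codes. For $s=1$ this is the concatenation used in [MS].

### 4.1 Outer codes

Let $\gamma$ be a primitive element of $\mathbb F_q$, and let $\beta_1,\dots,\beta_s$ be a basis of $\mathbb F_q$ over $\mathbb F_{q_0}$. For $0\le k\le sm$, the linearized Reed–Solomon code $O_k\subseteq(\mathbb F_q^s)^m$ is spanned by the vectors
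$$\Big(\gamma^{(b-1)(q_0^i-1)/(q_0-1)}\,\beta_l^{\,q_0^i}\Big)_{b\in[m],\,l\in[s]}\qquad(0\le i<k).$$
These codes are nested. Since $q_0>m$, the following holds [M, MK]: $O_k$ has dimension $k$, and $O_k\operatorname{diag}(G_1,\dots,G_m)$ is MDS for all $G_b\in\mathrm{GL}_s(\mathbb F_{q_0})$. Duals of MDS codes are MDS, so $O_k^\perp$ has the same MDS property.

Let $O$ be any $O_k$ or $O_k^\perp$, and let $W_b\subseteq\mathbb F_q^s$ be subspaces defined over $\mathbb F_{q_0}$. A change of basis in each block makes the $W_b$ coordinate subspaces. Hence
$$\dim\Big(O\cap\bigoplus_bW_b\Big)=\Big(\dim O-sm+\sum_b\dim W_b\Big)^+.\tag{8}$$

### 4.2 The quantum code

Fix distinct $\alpha_1,\dots,\alpha_N\in\mathbb F_{q_0}$. Let $A_0\subset A\subset\mathbb F_q^N$ be the Reed–Solomon codes of dimensions $\Delta$ and $r$ on these points. Then $A^\perp\subset A_0^\perp$ are also MDS codes of dimensions $\Delta$ and $r$.

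Define two maps:

- $\pi:A\to\mathbb F_q^s$ returns the coefficients of $x^\Delta,\dots,x^{r-1}$;
- $\pi':A_0^\perp\to\mathbb F_q^s$ is given by $\pi'(a')=\big(\sum_ia_i'\alpha_i^l\big)_{\Delta\le l<r}$.

They are surjective and defined over $\mathbb F_{q_0}$, with kernels $A_0$ and $A^\perp$. They satisfy $\langle a,a'\rangle=\langle\pi a,\pi'a'\rangle$.

Apply these maps blockwise on $m$ blocks of length $N$, and set
$$S_X=\pi^{-1}(O_t),\qquad S_Z=\pi'^{-1}(O_{t+\kappa}^\perp).$$
Comparing dimensions gives $S_Z^\perp=\pi^{-1}(O_{t+\kappa})$ and $S_X^\perp=\pi'^{-1}(O_t^\perp)$. So this is a CSS code of dimension $\kappa$.

Put $k=sm-t$. The outer code of $C_P:=S_{\bar P}^\perp$ has dimension $k_P$, where $k_Z=k$ and $k_X=t+\kappa\in\{k-1,k\}$. The outer code of $S_P$ has dimension $k_P-\kappa$.

For a set $E$ with $e_b$ elements in block $b$, define
$$w(E)=\sum_b\min\{s,(e_b-\Delta)^+\}.$$
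Then $w(E^c)=sm-w(E)$.

In block $b$, the words of the two nested inner codes supported in $E$ form spaces of dimensions $(e_b-\Delta)^+$ and $(e_b-r)^+$. The image of the larger space in $\mathbb F_q^s$ is therefore defined over $\mathbb F_{q_0}$ and has dimension $\min\{s,(e_b-\Delta)^+\}$. By (8),
$$\begin{aligned}\dim C_P(E)&=\sum_b(e_b-r)^++(k_P-sm+w(E))^+,\\ \dim S_P(E)&=\sum_b(e_b-r)^++(k_P-\kappa-sm+w(E))^+.\end{aligned}\tag{9}$$

### 4.3 Proof of Theorem 2

By (9), $E$ is correctable if and only if $w(E)\le t$. For $0\le y\le sm$, the least size of a set with $w(E)\ge y$ is $y+\Delta\lceil y/s\rceil$. Hence $d=d^*$.

Each block supports the stabilizer spaces $A_0$ and $A^\perp$, and both project onto any $\Delta$ of its coordinates. So each block is a recovering set by (L). These spaces contain words of weight $r+1$, and $d^*>r+1$ if $t\ge s$. This proves the claim about impurity.

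GKT-optimality follows from (7), and optimality among CSS codes follows from Theorem 1.

It remains to treat arbitrary quantum codes with disjoint recovering sets. Because (1) is not monotone in $d$, we give the argument, following [GG, GKT]. It uses the standard fact that disjoint correctable sets $E_1,E_2$ satisfy $\kappa\le n-|E_1|-|E_2|$ (see [MS]).

Suppose $d>d^*$, and let $\tau=t+1\le sm$. Choose integers $x_b,y_b\ge0$ with
$$x_b+y_b\le s,\qquad \sum x_b=\tau,\qquad \sum y_b=\min\{\tau,sm-\tau\},$$
such that each sequence has at most $\lceil\tau/s\rceil$ nonzero terms. This can be done by filling the blocks from opposite ends. Take disjoint sets $E_1,E_2$ with $\Delta+x_b$ and $\Delta+y_b$ elements in block $b$.

Both sets are correctable: first repair locally every block with exactly $\Delta$ erasures, after which at most $d^*$ erasures remain. Thus $\kappa\le(sm-2\tau)^+<\kappa$, a contradiction. ∎

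### 4.4 Minimum localities

**Theorem 5.** Let $m\ge2$ and $1\le e<d^*$. The least $r'$ for which the code above is an $(r',e+1)$-qLRC is $\ell(e)-e$, where
$$\ell(e)=\begin{cases}r+e,&e\le\Delta,\\ \min\{\ell_c:(e-s)^+\le c\le\Delta,\ p_c\le m\},&\Delta<e<r,\\ N\lceil(k+W(e))/s\rceil,&e\ge r.\end{cases}$$
Here $W(e)$ is the largest integer $y$ with $y+\Delta\lceil y/s\rceil\le e$, and
$$p_c=\Big\lceil\frac{k+e-c}s\Big\rceil,\qquad \ell_0=p_0\Delta+\max\{k+e,\,p_0e\},\qquad \ell_c=p_c(r+c)\ \ (c\ge1).$$

The middle range is the one left open in [LLLL] for their codes.

*Proof.* Let $I\subseteq J$ with $|I|\le e$, and let $i_b,j_b$ be their sizes in block $b$. The vectors on $J$ orthogonal to $S_{\bar P}(J)$ form $C_P|_J$. So (L) is equivalent to
$$\dim C_P(J^c\cup I)-\dim C_P(J^c)-\dim S_P(I)=0\qquad(P=X,Z).$$
By (9) and $w(I)\le t$, the left side equals
$$\sum_b\big[(\Delta-j_b+i_b)^+-(\Delta-j_b)^+-(i_b-r)^+\big]+\big[(k_P-w(J\setminus I))^+-(k_P-w(J))^+\big].$$
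Every bracket is nonnegative. For the brackets in the sum, this follows from convexity of $x^+$ and $\Delta-j_b\ge-r$. Hence (L) holds exactly when

(i) for each $b$, either $i_b=0$, or $j_b=N$, or $j_b-i_b\ge\Delta$; and

(ii) $w(J\setminus I)\ge\min\{k,w(J)\}$.

These conditions are invariant under permuting blocks and permuting coordinates within blocks. It therefore suffices to show that $\ell(e)$ is the least size of a set $J$, with $|J|>e$, that satisfies them for all $I$.

Condition (i) holds for all $I$ if and only if every nonzero $j_b$ is at least $\min\{N,\Delta+e\}$. Assume this from now on.

*The case $e\le\Delta$.* Any $r+e$ coordinates of one block satisfy both conditions. If $|J|<r+e$, erase $e$ coordinates in one block. This lowers $w$ and leaves $w(J\setminus I)<s<k$, so (ii) fails.

Now let $e>\Delta$. Erasing $\min\{e,j_b\}$ coordinates in a nonempty block always lowers $w$. So (ii) holds for all $I$ if and only if
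$$\min_I w(J\setminus I)\ge k.\tag{10}$$
Since $k>t$, this already implies $|J|\ge d^*>e$.

*The case $e\ge r$.* Here $J$ is a union of $p$ full blocks, and $w(J\setminus I)=ps-w(I)$. Since $W(e)\le t<k$, condition (10) says $ps\ge k+W(e)$. The least such $p$ is at most $m$.

*The case $\Delta<e<r$.* Let $j$ be the least nonzero $j_b$, and put $c=(j-r)^+$. Then $(e-s)^+\le c\le\Delta$. Erasing $i\le e$ coordinates of block $b$ lowers $w$ by $(i-(j_b-r)^+)^+$. The largest total loss is thus $e-c$, and (10) becomes $w(J)\ge k+e-c$. This requires at least $p_c$ blocks, so $p_c\le m$.

If $c\ge1$, the smallest such set has $r+c$ coordinates in each of $p_c$ blocks.

If $c=0$, then $e\le s$. Each nonempty block contributes some $w_b\in[e,s]$ to $w(J)$ and has at least $\Delta+w_b$ coordinates in $J$. So $|J|\ge\ell_0$. Equality is attained with $p_0$ blocks, $j_b=\Delta+w_b$, and $\sum w_b=\max\{k+e,p_0e\}\le p_0s$. ∎

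## 5. The upper bound in Theorem 3

For a stabilizer space $S$, put
$$\sigma(E)=\dim S(E),\qquad H(E)=|E|-\sigma(E),\qquad \rho(E)=\dim S|_E=n-\kappa-\sigma(E^c).$$
The function $H$ is subadditive on disjoint sets. Also
$$f(E):=\dim S^\perp(E)/S(E)=2|E|-\rho(E)-\sigma(E)=\kappa+H(E)-H(E^c).\tag{11}$$
Let $D=d-1$. We first prove two inequalities.

**A rank inequality.** If $|E|\ge D$, then
$$\rho(E)\ge D+\min\{D,H(E)\}.\tag{12}$$
To see this, delete coordinates from $E$ one at a time. Whenever the current set supports a nonzero stabilizer, delete a coordinate in its support. We reach a set $A$ of size $D$ with
$$\sigma(A)\le(\sigma(E)-|E|+D)^+=(D-H(E))^+.$$
Since $f(A)=0$, we have $\rho(E)\ge\rho(A)=2D-\sigma(A)$, which gives (12).

**A growth inequality.** Let $J$ be a recovering set of size at most $N$. Put $Y=J\setminus U$ and $U'=U\cup J$. Then
$$H(U')\le H(U)+(|Y|-2\Delta)^+,\qquad\text{and hence}\qquad\sigma(U')\ge\sigma(U)+2\varepsilon|Y|.\tag{13}$$
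Indeed, let $I\subseteq Y$ with $|I|\le\Delta$. By (L), $S(J)|_I$ is the orthogonal complement of $S(I)$ in $(\mathbb F_q^2)^I$. Thus $\sigma(U')-\sigma(U'\setminus I)\ge2|I|-\sigma(I)$, or equivalently
$$H(U')\le H(U'\setminus I)-H(I).$$
Choose disjoint $I,I'\subseteq Y$, each of size at most $\Delta$, with total size $\min\{2\Delta,|Y|\}$. Label them so that $H(I')\le H(I)$. Subadditivity gives
$$H(U'\setminus I)\le H(U)+H(I')+(|Y|-2\Delta)^+,$$
and (13) follows.

Now consider a sequence of codes with $D/n\to x$ and $\kappa/n\to R$.

**Case 1: $x<\frac12-\varepsilon$.** Put $y=\lceil D/(1-2\varepsilon)\rceil$, which is at most $n/2$ for large $n$. Let $F$ be the maximum of $\sigma$ on sets of size $y$. Let $U$ maximize $\sigma$ among sets of size $n-y$.

Start either from $\varnothing$ or from a set attaining $F$. Add recovering sets while the size stays at most $n-y$, and then pad to size $n-y$. By (13),
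$$\sigma(U)\ge\max\{2\varepsilon(n-y),\ F+2\varepsilon(n-2y)\}-2\Delta .$$
By (12), $\rho(U^c)\ge\min\{2D,\,D+y-F\}$. Since $y-D\ge2\varepsilon y$, it follows that
$$n-\kappa=\sigma(U)+\rho(U^c)\ge2D+2\varepsilon(n-y)-2\Delta .$$
In the limit,
$$x\le\frac{(1-R-2\varepsilon)(1-2\varepsilon)}{2(1-3\varepsilon)}=\frac{1-R}2-\frac{1+R}2\,\varepsilon+O(\varepsilon^2).$$

**Case 2: $x\ge\frac12-\varepsilon$.** The quantum Singleton bound gives $R\le2\varepsilon$. Let $J_1,J_2,\dots$ be recovering sets of size at most $N$ that cover $[n]$. Put
$$U_j=J_1\cup\dots\cup J_j,\qquad Y_j=U_j\setminus U_{j-1}.$$
Choose $I_j\subseteq Y_j$ of size $\min\{\Delta,|Y_j|\}$, and let $A_j=U_j\setminus(I_1\cup\dots\cup I_j)$.

The restriction of any logical to $I_i$ is orthogonal to $S(I_i)$, so it lies in $S(J_i)|_{I_i}$. A logical supported in $U_j$ can therefore be cleared on $I_j,I_{j-1},\dots,I_1$, in that order, by subtracting elements of $S(J_j),\dots,S(J_1)$. No step disturbs a set already cleared. Hence $U_j$ is correctable whenever $|A_j|\le D$.

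Take the last $j$ with $|A_j|\le D$. Since $[n]$ is not correctable and each step adds at most $r$ elements to $A_j$, we have $|A_j|>D-r$. For $0\le z\le N$,
$$z\ge\frac Nr(z-\Delta)^+\qquad\text{and}\qquad(z-2\Delta)^+\le\frac sr(z-\Delta)^+.$$
Summing over $z=|Y_i|$ and using (13) gives
$$|U_j|\ge DN/r-N,\qquad H(U_j)\le sD/r .$$
For $E=U_j^c$, equation (11) gives $f(E)=2\kappa$ and $H(E)=\kappa+H(U_j)$. In particular $|E|>D$, so (12) gives
$$2\kappa=|E|+H(E)-\rho(E)\le|E|-D+(H(E)-D)^+\le n+N-D\Big(1+\frac Nr\Big)+\Big(\kappa-\frac{\Delta D}r\Big)^+.$$
According to whether the last term vanishes, we obtain
$$x\le\max\Big\{\frac{(1-2R)(1-\varepsilon)}{2-\varepsilon},\ \frac{(1-R)(1-\varepsilon)}2\Big\}.$$
As $R\le2\varepsilon$, these two terms equal $\frac12-R-\frac\varepsilon4$ and $\frac{1-R}2-\frac{1+R}2\varepsilon$, up to $O(\varepsilon^2)$. ∎

## 6. The lower bound in Theorem 3

By Theorem 2 and (4), the first expression in Theorem 3 is attained up to $O(\varepsilon^2)$. It is the larger one when $R>\varepsilon$. So it suffices to prove the following.

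**Proposition 6.** Let $\varepsilon$ be sufficiently small, and let $q\ge\max\{2N,2^{1/\varepsilon^2}\}$ be a prime power. For infinitely many $n$ divisible by $N$ and every $1\le\kappa\le\varepsilon n$, there is an $[[n,\kappa,d]]_q$ stabilizer $(r,\delta)$-qLRC with
$$d\ge\Big(\frac12-\frac\varepsilon4-O(\varepsilon^{4/3})\Big)n-\kappa .$$

By (11), we must keep $\sigma(E^c)-\sigma(E)$ small for every erased set $E$. We let the recovering sets overlap along an expander, so that $E$ and $E^c$ cannot both nearly contain many of them. We then choose the $X$-stabilizers so that, when $E^c$ supports many local stabilizers, $E$ supports many nonlocal ones. A random symplectic extension finishes the construction.

Both random choices use the following lemma.

**Lemma 7.** Let $T$ be a random subspace of codimension $c$ in a finite-dimensional $\mathbb F_q$-space $V$, such that all nonzero vectors lie in $T$ with equal probability. Let $\eta$ be a positive integer, and fix fewer than $q^\eta$ subspaces $W\subseteq V$. With positive probability, all of them satisfy
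$$\dim(T\cap W)\le(\dim W-c+\eta)^+.$$

*Proof.* The expected number of nonzero vectors in $T\cap W$ is at most $q^{\dim W-c}$. By Markov's inequality, this number is at least $q^{\dim W-c+\eta}$ with probability at most $q^{-\eta}$. Take a union bound. ∎

### Step 1: the recovering sets

Let $\omega=\lfloor\varepsilon^{-2/3}\rfloor$, and let $M$ be a large multiple of $2N$. By Friedman's theorem [F, B], there is a simple $\omega$-regular graph on $M$ vertices whose nontrivial eigenvalues have absolute value at most $2\sqrt\omega$. By the expander mixing lemma, disjoint vertex sets $V_1,V_2$ with no edge between them satisfy
$$\min\{|V_1|,|V_2|\}\le2M/\sqrt\omega.\tag{14}$$

Give each edge a *cell* of $3\Delta$ coordinates. Give each vertex a cell of $p$ coordinates, where
$$p=N-3\Delta\omega=N(1-O(\varepsilon^{1/3}))\ge3\Delta.$$
The total length is $n=M(p+3\Delta\omega/2)$, a multiple of $N$. Let $J_v$ be the union of the cell of $v$ and the cells of its edges, so $|J_v|=N$.

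Since $q\ge2N$, we can greedily choose $\alpha_i\in\mathbb F_q$, for $i\in[n]$, that are distinct within each $J_v$. For $i$ in a cell $K$, put
$$\mu_i=\prod_{j\in K\setminus\{i\}}(\alpha_i-\alpha_j)^{-1}.$$
Lagrange interpolation gives $\sum_{i\in K}\mu_i\varphi(\alpha_i)=0$ for every polynomial $\varphi$ of degree at most $3\Delta-2$.

For a tuple $\varphi=(\varphi_v)$ of polynomials, let
$$\operatorname{ev}(\varphi)_i=\sum_{v:\,i\in J_v}\varphi_v(\alpha_i).$$
Let $L$ be the image of the tuples of degree less than $\Delta$, and $L'$ the image of those of degree less than $2\Delta$. The vertex cells show that $\operatorname{ev}$ is injective on these tuples. So $\dim L=\Delta M$ and $\dim L'=2\Delta M$.

Write $\mu L'$ for the coordinatewise product. Summing cell by cell shows that
$$L\subseteq C:=(\mu L')^\perp .$$
Put $\lambda(E)=\dim L(E)$ and $\lambda'(E)=\dim L'(E)$. The map $(\varphi,\psi)\mapsto\varphi+x^\Delta\psi$ embeds $L(E)\oplus L(E)$ in $L'(E)$. Hence
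$$\lambda'(E)\ge2\lambda(E).\tag{15}$$

### Step 2: using expansion

Set
$$\beta=\Delta\Big(\frac{(\frac12+3\varepsilon)n}{p-2\Delta}+\frac{2M}{\sqrt\omega}\Big),\qquad\eta=\lfloor\varepsilon^2n\rfloor+1,\qquad D=\Big\lfloor\frac{n-\beta-3\eta}2\Big\rfloor-\kappa .$$
Then $q^\eta>2^n$. Since $M\le n/p$, we have $\beta=\varepsilon n(\frac12+O(\varepsilon^{1/3}))$. So it suffices to construct a code with $d>D$. For small $\varepsilon$ and large $n$, we have $(\frac12-3\varepsilon)n\le D\le n/2$.

From now on, $E$ ranges over the sets of size $D$. We claim that
$$\lambda(E^c)+\lambda'(E)-\lambda(E)\le\beta.\tag{16}$$

Let $V_1$ be the set of vertices $v$ such that $\varphi_v\ne0$ for some $\operatorname{ev}(\varphi)\in L(E^c)$. Define $V_2$ in the same way from $L'(E)$. Then $\lambda(E^c)\le\Delta|V_1|$. Also $\lambda'(E)-\lambda(E)\le\Delta|V_2|$, because $L(E)$ is the kernel of the map on $L'(E)$ that reads the coefficients of degree at least $\Delta$.

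Counting roots, the cell of a vertex in $V_1$ has at most $\Delta-1$ coordinates in $E$. The cell of a vertex in $V_2$ has at most $2\Delta-1$ coordinates in $E^c$. Hence $V_1\cap V_2=\varnothing$, and each of the two sets has size at most $(\frac12+3\varepsilon)n/(p-2\Delta)$.

Suppose that an edge with cell $K$ joins $u\in V_1$ to $v\in V_2$. Take $\operatorname{ev}(\varphi)\in L(E^c)$ with $\varphi_u\ne0$. Since $v\notin V_1$, we have $\varphi_v=0$. Thus $\varphi_u$ vanishes on $K\cap E$, and $|K\cap E|\le\Delta-1$. In the same way, $|K\cap E^c|\le2\Delta-1$. This contradicts $|K|=3\Delta$.

So (14) applies. It gives $\Delta(|V_1|+|V_2|)\le\beta$, which proves (16).

### Step 3: an intermediate CSS code

Put $a=D+\kappa+\eta$ and $g=n-D-a$. The definition of $D$ gives
$$g=n-2D-\kappa-\eta\ge\kappa+2\eta+\beta .$$
For small $\varepsilon$ we also have $\dim L\le a\le n/2\le\dim C$.

Choose $S_X$ uniformly among the $a$-dimensional spaces with $L\subseteq S_X\subseteq C$. Since $\dim C|_E=D-\lambda'(E)$, the image of $C(E^c)$ in $C/L$ has dimension
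$$\dim C-D+\lambda'(E)-\lambda(E^c).$$
Its intersection with $S_X/L$ has dimension $\dim S_X(E^c)-\lambda(E^c)$. By Lemma 7 with $c=\dim C-a$, we can fix $S_X$ so that, for every $E$,
$$\dim S_X(E^c)\le\max\{\lambda(E^c),\ \kappa+2\eta+\lambda'(E)\}.\tag{17}$$
On the other hand, $S_X\subseteq C$ and (15) give
$$\dim S_X(E)\ge a-\dim C|_{E^c}=\lambda'(E^c)-g\ge2\lambda(E^c)-g.\tag{18}$$

Let $S_0$ be the CSS stabilizer space with $X$-part $S_X$ and $Z$-part $\mu L$. The two parts are orthogonal because $S_X\subseteq C$. Write $\sigma_0,f_0,\kappa_0$ for the invariants of $S_0$, so that $\sigma_0(E)=\dim S_X(E)+\lambda(E)$. We claim that
$$\sigma_0(E^c)-\sigma_0(E)\le g.$$
If the maximum in (17) is the first term, then $\sigma_0(E^c)\le2\lambda(E^c)$, and the claim follows from (18). Otherwise, by (16),
$$\sigma_0(E^c)-\sigma_0(E)\le\kappa+2\eta+\lambda'(E)+\lambda(E^c)-\lambda(E)\le\kappa+2\eta+\beta\le g .$$
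By (11), we conclude that
$$f_0(E)=\kappa_0+2D-n+\sigma_0(E^c)-\sigma_0(E)\le\kappa_0-\kappa-\eta.\tag{19}$$
In particular $\kappa_0>\kappa$.

### Step 4: a symplectic extension

In the symplectic space $V=S_0^\perp/S_0$, choose a uniformly random isotropic subspace $T_0$ of dimension $\kappa_0-\kappa$. The symplectic group is transitive on nonzero vectors. So Lemma 7 applies to $T=T_0^\perp$, which has codimension $\kappa_0-\kappa$.

The image $W_E$ of $S_0^\perp(E)$ in $V$ has dimension $f_0(E)$. By (19) and Lemma 7, we can fix $T_0$ with $T_0^\perp\cap W_E=0$ for every $E$.

Let $S$ be the preimage of $T_0$ in $S_0^\perp$. It is self-orthogonal of dimension $n-\kappa$. Every element of $S^\perp$ supported in a set of size $D$ lies in $S_0\subseteq S$, so $d>D$.

Finally, $S(J_v)$ contains the $X$-vectors $(\varphi(\alpha_i))_{i\in J_v}$ and the $Z$-vectors $(\mu_i\varphi(\alpha_i))_{i\in J_v}$ for all $\deg\varphi<\Delta$. It therefore projects onto $(\mathbb F_q^2)^I$ for every $I\subseteq J_v$ with $|I|=\Delta$. By (L), each $J_v$ is a recovering set.

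This proves Proposition 6 and completes the proof of Theorem 3. ∎
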